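\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,lmodern,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Gaussian fluctuations of the number of eigenvalues of arbitrary unitary matrices modified by random phases}
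\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We multiply the rows of an arbitrary $N\times N$ unitary matrix by independent uniform phases, and count the eigenvalues in an arbitrary arc. We prove that this number is asymptotically Gaussian as soon as its variance is large compared with $\log N$, which is the order of the variance for a Haar matrix. The error bound is uniform in the matrix and in the arc. If the rows are also shuffled by an Ewens permutation, no assumption on the variance is needed: the count is Gaussian on every mesoscopic scale, for most permutations, and an explicit formula for its variance interpolates between modified permutation matrices and the Circular Unitary Ensemble. The first result rests on a dimension-free variance inequality for unitary-valued analytic functions on the polydisc. We apply it to network models and to the Anderson model with Cauchy potential, without assuming localization.
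\end{abstract}

\section{Introduction}

\subsection{Unitary matrices with random phases}

Consider an arc which covers a proportion $\delta$ of the unit circle. In two classical ensembles of $N\times N$ unitary matrices, the number of eigenvalues in this arc is known to be asymptotically Gaussian when $\delta\to0$ and $N\delta\to\infty$.

The first is the Circular Unitary Ensemble (CUE), where the variance is equivalent to $\pi^{-2}\log(N\delta)$. This goes back to Costin and Lebowitz \cite{CL} and Soshnikov \cite{So}; see Wieand \cite{W02} for fixed arcs. The second is the ensemble of \textbf{modified permutation matrices}, whose non-zero entries are independent uniform phases. Wieand \cite{W00,W03} treated fixed arcs and uniform permutations, without and with the phases. Bahier \cite{B} treated mesoscopic arcs and the Ewens measure of parameter $\theta$, and found the variance $\frac{\theta}{6}\log(N\delta)$. The proofs use the determinantal structure in the first case, and the decomposition into cycles in the second.

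Both ensembles arise from the same operation: take a unitary matrix $U$ and multiply its rows by independent uniform phases. For a deterministic $U$ this gives a \textbf{unitary stochastic ensemble} in the sense of Tanner \cite{Ta}. The class contains the Chalker--Coddington network \cite{CC} and the unitary Anderson models \cite{HJS}. It contains the evolution operators of quantum graphs \cite{KS} if a phase may be used twice, and the Anderson model with Cauchy potential after a Cayley transform. Such models may be localized, critical or delocalized, and in general they have neither a determinantal structure nor independent pieces.

Gaussian fluctuations of the counting function are nevertheless expected far beyond the solvable cases; for chaotic systems this is a conjecture of Aurich, Bolte and Steiner \cite{ABS}. The closest results we know of need more structure. Killip \cite{Ki} uses a one-dimensional recursion for $\beta$-ensembles. Germinet and Klopp \cite{GK} and Grinshpon \cite{Gr} prove mesoscopic central limit theorems for the Anderson model in the localized regime. Maltsev and Osman \cite{MO} compute the variance of smooth statistics for two models of random quantum graphs, on a part of the mesoscopic range. For the related Hermitian model of random regular graphs, see \cite{HHW,Le}.

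This article contains two results which hold for every unitary matrix $U$.
\begin{itemize}
\item Above the logarithmic order of the variance, the random phases alone force Gaussian fluctuations.
\item At the logarithmic order, the fluctuations are Gaussian for most orderings of the rows of $U$. The constants $\pi^{-2}$ and $\theta/6$ then appear as the two ends of a single formula.
\end{itemize}

\subsection{Notations and main results}

We write $\T$ for the unit circle and $\D$ for the open unit disc. For a real random variable $Y$, let
\[\dK(Y):=\sup_{x\in\mathbb{R}}|\mathbb{P}(Y\le x)-\Phi(x)|,\]
where $\Phi$ is the standard normal distribution function. The norm of $L^2(\mathbb{P})$ is $\|\cdot\|_2$, and $C$ is a constant which may change from line to line. An arc is a set $I=(\e^{2i\pi\alpha},\e^{2i\pi\beta}]$, of length $\delta=\beta-\alpha\in(0,1)$.

Let $P_1,\dots,P_n$ be diagonal projections of $\mathbb{C}^N$, of ranks between $1$ and $r$, whose sum is the identity. For $\zeta\in\mathbb{C}^n$ put $Z(\zeta):=\sum_j\zeta_jP_j$. Let $z$ be uniform on $\T^n$. The main case is $r=1$, $n=N$, where each row has its own phase.

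\begin{theorem}\label{th:1}
There is an absolute constant $C$ with the following property. Let $U$ be any $N\times N$ unitary matrix, let $I$ be any arc, and let $X^I$ be the number of eigenvalues of $Z(z)U$ in $I$. If $\Var(X^I)>0$, then
\[\dK\left(\frac{X^I-N\delta}{\sqrt{\Var(X^I)}}\right)\le C\left(\frac{r^3\log(2n)}{\Var(X^I)}\right)^{1/5}.\]
\end{theorem}

For bounded $r$, this covers every regime in which the variance grows like a power of $N$, whatever the nature of the eigenvectors. Theorem~\ref{th:general} below is a more general statement. It also applies to several arcs, to test functions of bounded variation, to the logarithm of the characteristic polynomial and to Hermitian matrices with Cauchy diagonal.

Now fix $\theta>0$. Let $\sigma_N$ follow the Ewens measure on $\mathfrak{S}_N$, under which the probability of a permutation is proportional to $\theta$ raised to its number of cycles. As in \cite{B}, let $\widetilde M_N$ have entries $z_i\mathbf{1}_{i=\sigma_N(j)}$, where the $z_i$ are i.i.d.\ uniform on $\T$ and independent of $\sigma_N$. For a unitary matrix $U_N$, set
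\[\Delta_N:=N-\sum_{a,b}|(U_N)_{ab}|^4,\qquad \Delta_N':=N-\sum_{a}|(U_N)_{aa}|^2 .\]
The first number vanishes exactly when $U_N$ has one non-zero entry in each row. The second vanishes exactly when $U_N$ is diagonal.

\begin{theorem}\label{th:2}
Let $U_N$ be any $N\times N$ unitary matrices, and let $I_N$ be any arcs whose lengths satisfy $\delta_N\to0$ and $N\delta_N\to\infty$. Let $\widetilde X_N$ be the number of eigenvalues of $\widetilde M_NU_N$ in $I_N$, and
\[v_N:=\frac{\log(N\delta_N)}{\pi^2}+\left(\frac16-\frac1{\pi^2}\right)\log\left(1+\frac{N\delta_N}{1+\Delta_N}\right)+\frac{\theta-1}{6}\log\left(1+\frac{N\delta_N}{1+\Delta_N'}\right).\]
Then $v_N$ has order $\log(N\delta_N)$, and as $N\to\infty$:
\begin{enumerate}
\item $\Var(\widetilde X_N)\sim v_N$ and
\[\frac{\widetilde X_N-N\delta_N}{\sqrt{v_N}}\overset{\mathrm{d}}{\longrightarrow}\mathcal{N}(0,1).\]
\item The same holds given the permutation. That is, $\Var(\widetilde X_N\mid\sigma_N)/v_N\to1$ in probability, and the distance $\dK$ computed under the conditional law given $\sigma_N$ tends to $0$ in probability.
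\end{enumerate}
\end{theorem}

For $U_N=\Id$ this is the mesoscopic theorem of \cite{B} for modified permutation matrices. If $\Delta_N\ge N\delta_N$, then $v_N\sim\pi^{-2}\log(N\delta_N)$ for every $\theta$, as for the CUE. This applies for instance when $U_N$ is block diagonal, with copies of one $d\times d$ block having more than $d$ non-zero entries. For $\theta=1$, the matrix $\widetilde M_NU_N$ is then a quantum walk with random phases on a random $d$-regular directed multigraph.

\begin{remark}
One case is left open. For a prescribed matrix $U$, without shuffling, we do not know whether $\Var(X^I)\to\infty$ is sufficient when the variance is $\mathcal{O}(\log N)$.
\end{remark}

Both proofs write the count as a martingale and show that its conditional variance is concentrated. The martingales come from classical constructions: the Schur algorithm, the Feller coupling \cite{ABT}, and the reduction of unitary matrices by Schur complements used by Neretin \cite{Ne} and in the related decomposition of \cite{BHNY}. A continuous-time interpolation for Cauchy potentials appears in \cite{Sa}. The main new ingredient is Proposition~\ref{prop:key}. It was suggested by the revealment inequality of Schramm and Steif \cite{SS}, and by the observation of Tang and Wright \cite{TW} that an evolution which uses random phases, but not their inverses, is insensitive to a small bias in their law. We use neither of these two results.

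Section~\ref{sec:2} contains the preliminaries, including this proposition. Theorems~\ref{th:1} and \ref{th:2} are proved in Sections~\ref{sec:3} and \ref{sec:4}, which are independent of each other. Section~\ref{sec:5} gives applications. One computation needed in Section~\ref{sec:4} is in the Appendix.

\section{Preliminaries}\label{sec:2}

\subsection{The logarithm of the characteristic polynomial}

For a contraction $U$ and $\zeta\in\D^n$, define
\[L_U(\zeta):=-\sum_{k\ge1}\frac1k\Tr\big((Z(\zeta)U)^k\big).\]
This is the holomorphic branch of $\log\det(\Id-Z(\zeta)U)$ which vanishes at $0$.

\begin{lemma}\label{lem:coef}
Write $L_U(\zeta)=\sum_\nu c_\nu\zeta^\nu$. For all $j\le n$ and $k\ge1$,
\[\sum_{\nu:\ \nu_j=k}|c_\nu|^2\le\frac{r^2}{k^2}.\]
\end{lemma}
\begin{proof}
Fix the variables other than $\zeta_j$ in $\D$. The determinant is a polynomial in $\zeta_j$ of degree at most $r$ without zero in $\D$. Hence $L_U$ is a constant plus $\sum_{i\le r}\log(1-\lambda_i\zeta_j)$, with $|\lambda_i|\le1$. The coefficient of $\zeta_j^k$ is thus a holomorphic function of the other variables bounded by $r/k$, and Parseval's formula gives the claim.
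\end{proof}

Consequently $L_U(z):=\sum_\nu c_\nu z^\nu$ is a centred random variable, the limit in $L^2$ of $L_U(\eta z)$ as $\eta\uparrow1$.

Suppose that $U$ is unitary. The law of the spectrum of $Z(z)U$ is invariant by rotation, so a given point is almost surely not an eigenvalue. Thus $L_U(z)$ is the sum of the principal values of $\log(1-\lambda)$ over the eigenvalues $\lambda$. Since $\im\log(1-\e^{2i\pi t})=\pi(t-\frac12)$ for $0<t<1$, almost surely
\begin{equation}\label{eq:count}
X^I-N\delta=\frac1\pi\im\big(L_{\e^{-2i\pi\beta}U}(z)-L_{\e^{-2i\pi\alpha}U}(z)\big).
\end{equation}

\subsection{Normal approximation of martingales}

We use the inequality of Heyde and Brown \cite{HB}, in the form given by Haeusler \cite[Theorem 1]{Ha}.

\begin{lemma}\label{lem:HB}
Let $\xi_1,\dots,\xi_T$ be real martingale differences for a filtration $(\mathcal{F}_t)$, and let $V:=\sum_t\E[\xi_t^2\mid\mathcal{F}_{t-1}]$. There is an absolute constant $C$ such that, for all $v>0$,
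\[\dK\Big(v^{-1/2}\sum_t\xi_t\Big)\le Cv^{-2/5}\Big(\sum_t\E\,\xi_t^4+\|V-v\|_2^2\Big)^{1/5}.\]
\end{lemma}

\subsection{A variance inequality on the polydisc}

In this subsection $w=(w_1,\dots,w_T)$ is uniform on $\T^T$. Inner products are linear in the first argument, and matrices carry the Hilbert--Schmidt inner product.

\begin{definition}
A function from $\T^T$ to a Hilbert space is \textbf{analytic} if it is continuous and its Fourier series contains no negative power of any variable. Let $\rho\geq 1$ be an integer. An analytic function $F$ is \textbf{$\rho$-admissible} if its values are unitary matrices, and $F(w)-F(w')$ has rank at most $\rho$ whenever $w$ and $w'$ differ in one coordinate.
\end{definition}

Let $\mathcal{M}$ be the linear span of the non-constant monomials $w^\nu$, $\nu\in\mathbb{Z}^T$, whose last non-zero exponent is negative. Each $M\in\mathcal{M}$ splits as $M=\sum_sM_s$, where $M_s$ depends only on $w_1,\dots,w_s$ and contains only negative powers of $w_s$. Let $\Pi_s$ be the orthogonal projection of $L^2$ which deletes the negative powers of $w_s$. For an analytic $H$, set
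\[\A_MH:=\sum_{s=1}^T\Pi_s(M_sH),\qquad [H]:=\sup_{M\in\mathcal{M}\setminus\{0\}}\frac{\|\A_MH\|_2}{\|M\|_2}.\]
Then $[\,\cdot\,]$ is a seminorm, and $[BH]\le\|B\|\,[H]$ for every fixed bounded linear map $B$.

\begin{lemma}\label{lem:var}
If $H$ is analytic, then $\Var(\|H\|^2)\le2[H]^2\,\E\|H\|^2$.
\end{lemma}
\begin{proof}
As $\|H\|^2$ is real, it equals $\E\|H\|^2+M_*+\overline{M_*}$ for some $M_*$ in the closure of $\mathcal{M}$. The three terms are orthogonal, so its variance is $2\|M_*\|_2^2$. For $M\in\mathcal{M}$, the equalities $\Pi_sH=H$ give
\[\E\big(M\overline{M_*}\big)=\E\big(M\|H\|^2\big)=\E\langle\A_MH,H\rangle .\]
Hence $\|M_*\|_2\le[H]\,\|H\|_2$.
\end{proof}

\begin{lemma}\label{lem:const}
If $H$ is analytic and $\|H(w)\|$ does not depend on $w$, then for all $M\in\mathcal{M}$,
\[\|\A_MH\|_2^2\le2\|M\|_2\,\big\|\langle\A_MH,H\rangle\big\|_2 .\]
In particular, $\|\langle\A_MH,H\rangle\|_2\le2\|M\|_2$ if $\|H(w)\|=1$.
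\end{lemma}
\begin{proof}
Let $H_s:=\Pi_s(M_sH)$. If $s\le t$, then $\Pi_tH_s=H_s$, so $\E\langle H_s,M_tH\rangle=\E\langle H_s,H_t\rangle$. If $s>t$, then $\Pi_s(M_tH)=M_tH$, so
\[\E\langle H_s,M_tH\rangle=\E\big(M_s\overline{M_t}\,\|H\|^2\big)=0,\]
because the norm is constant. Summing over $s$ and $t$,
\[2\re\E\big(\overline M\langle\A_MH,H\rangle\big)=2\re\sum_{s\le t}\E\langle H_s,H_t\rangle=\|\A_MH\|_2^2+\sum_s\|H_s\|_2^2 .\]
The Cauchy--Schwarz inequality gives the first claim. For the second, use $|\langle\A_MH,H\rangle|\le\|\A_MH\|$.
\end{proof}

For a function with values in the $d\times d$ unitary matrices, this lemma alone gives $[F]\le2\sqrt d$. The rank condition removes the dependence on the dimension.

\begin{proposition}\label{prop:key}
If $F$ is $\rho$-admissible, then $[F]\le3\rho$, whatever the size of $F$ and the number of variables.
\end{proposition}
\begin{proof}
Let $F$ have size $d$, and fix $M\in\mathcal{M}$. Denote by $w^{s,u}$ the point $w$ with its coordinate $s$ replaced by $u$. For analytic $H$ and $k\ge1$,
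\[\Pi_s(w_s^{-k}H)(w)=w_s^{-k}\Big(H(w)-\sum_{l=0}^{k-1}w_s^l\int_\T H(w^{s,u})u^{-l}\,\mathrm{d}u\Big),\]
where $\mathrm{d}u$ is the uniform probability measure. So there are finite complex measures $\mu_{s,w}$ on $\T$, which do not depend on $H$, such that
\begin{equation}\label{eq:kernel}
\A_MH(w)=\sum_s\int_\T H(w^{s,u})\,\mu_{s,w}(\mathrm{d}u).
\end{equation}
Each of them has total mass $0$, since $\Pi_sM_s=0$.

For $\varepsilon\in[0,1]$, let $H^\varepsilon(w)$ be the vector of all $d\times d$ minors of the $2d\times d$ matrix
\[\begin{pmatrix}\sqrt{1-\varepsilon}\,\Id\\ \sqrt\varepsilon\,F(w)\end{pmatrix}.\]
It is analytic, and by the Cauchy--Binet formula
\[\langle H^\varepsilon(w'),H^\varepsilon(w)\rangle=\det\big(\Id+\varepsilon(F(w)^*F(w')-\Id)\big).\]
In particular $\|H^\varepsilon(w)\|=1$. By Lemma~\ref{lem:const}, the random variable $p(\varepsilon):=\langle\A_MH^\varepsilon,H^\varepsilon\rangle$ satisfies $\|p(\varepsilon)\|_2\le2\|M\|_2$. On the other hand, \eqref{eq:kernel} gives
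\[p(\varepsilon)=\sum_s\int_\T\det\big(\Id+\varepsilon(F(w)^*F(w^{s,u})-\Id)\big)\,\mu_{s,w}(\mathrm{d}u).\]
By the rank condition, this is a polynomial in $\varepsilon$ of degree at most $\rho$. As the measures have mass $0$, its derivative at $0$ is $\langle\A_MF,F\rangle$.

Markov's inequality for polynomials states that $|q'(0)|\le2\rho^2\max_{[0,1]}|q|$ if $q$ is real of degree at most $\rho$. Applying it to $q(\varepsilon)=\re\E(p(\varepsilon)\overline g)$, for all $g$ with $\|g\|_2=1$, we get
\[\big\|\langle\A_MF,F\rangle\big\|_2\le4\rho^2\|M\|_2 .\]
Lemma~\ref{lem:const}, now applied to $F$, yields $\|\A_MF\|_2^2\le8\rho^2\|M\|_2^2$.
\end{proof}

\begin{corollary}\label{cor:blocks}
Let $F$ be $\rho$-admissible, and let $P_1,\dots,P_n$ be mutually orthogonal projections of rank at most $r$. For $k\ge1$, the function $h:=\big(\Tr((P_jF)^k)\big)_{j\le n}$ satisfies $[h]\le3k\rho\sqrt r$.
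\end{corollary}
\begin{proof}
For $y\in\T^n$, let $D_y:=\Id+\sum_j(y_j-1)P_j$. The function $G_y:=F(D_yF)^{k-1}$ is $k\rho$-admissible. It is a polynomial in $y$, in which the coefficient of $y_j^{k-1}$ is $F(P_jF)^{k-1}$. Hence
\[h=\int_{\T^n}B_y(G_y)\,\mathrm{d}y,\qquad\text{where } B_y(G):=\big(y_j^{1-k}\Tr(P_jG)\big)_{j\le n}.\]
Since $\|B_y\|\le\sqrt r$, the claim follows from Proposition~\ref{prop:key} and Minkowski's inequality.
\end{proof}

\section{Proof of Theorem 1}\label{sec:3}

By \eqref{eq:count}, Theorem~\ref{th:1} is a particular case of the following result.

\begin{theorem}\label{th:general}
Let $(U_i)$ be a finite family of $N\times N$ contractions and let $\gamma_i\in\mathbb{C}$. Set $\Gamma:=\sum_i|\gamma_i|$, $\Lambda:=\sum_i\gamma_iL_{U_i}$ and $Y:=\re\Lambda(z)$. If $v:=\Var(Y)>0$, then, with an absolute constant $C$,
\[\dK\big(Y/\sqrt v\big)\le C\left(\frac{r^3\,\Gamma^2\log(2n)}{v}\right)^{1/5}.\]
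\end{theorem}

As $L_0=0$, we can add the zero matrix to the family without changing $\Lambda$, and give it the coefficient which makes $\sum_i\gamma_i=0$. This at most doubles $\Gamma$. By homogeneity, we assume from now on that
\[\sum_i\gamma_i=0,\qquad\Gamma=1.\]

\subsection{Revealing the phases gradually}

Let $T:=\lceil20n\log(2n)\rceil$. Let $J=(j_1,\dots,j_T)$, $w=(w_1,\dots,w_T)$ and $z'$ be independent, and uniform on $\{1,\dots,n\}^T$, $\T^T$ and $\T^n$ respectively. Let $\mathcal{F}_t$ be generated by $(j_s,w_s)_{s\le t}$. Let $\psi_t$ be the automorphism of $\D^n$ which changes only the coordinate $j=j_t$, by
\[\zeta_j\longmapsto w_t\,\frac{\zeta_j+1/2}{1+\zeta_j/2}.\]
Put $\varphi_t:=\psi_1\circ\dots\circ\psi_t$, $a_t:=\varphi_t(0)$ and $Y_t:=\re\Lambda(a_t)$.

Given $J$, the point $\psi_T(z')$ is uniform on $\T^n$ and independent of $w_1,\dots,w_{T-1}$. By induction, $\varphi_T(z')$ is uniform and independent of $J$, and we take $z:=\varphi_T(z')$. Given $\mathcal{F}_T$, the law of $z$ is the Poisson kernel of the polydisc at $a_T$. Therefore
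\[Y_T=\E[Y\mid\mathcal{F}_T].\]

\begin{lemma}\label{lem:rest}
We have $\E(Y-Y_T)^2\le r^2$.
\end{lemma}
\begin{proof}
Let $c_\nu$ be the Taylor coefficients of $\Lambda$. They satisfy the bound of Lemma~\ref{lem:coef}, since $\Gamma=1$. Given $J$, the coordinates $a_{T,j}$ are independent and their laws are invariant by rotation. Using $1-\prod_jx_j\le\sum_j(1-x_j)$ and $1-x^k\le\sqrt{k(1-x)}$ on $[0,1]$, we obtain
\begin{align*}
\E(Y-Y_T)^2=\E Y^2-\E Y_T^2&=\frac12\sum_\nu|c_\nu|^2\,\E\Big(1-\prod_j|a_{T,j}|^{2\nu_j}\Big)\\
&\le\frac{r^2}2\sum_{k\ge1}k^{-3/2}\sum_{j=1}^n\E\sqrt{1-|a_{T,j}|^2}.
\end{align*}
If $j_t\ne j$, then $a_{t,j}=a_{t-1,j}$. If $j_t=j$, then $a_{t,j}$ is the image of $w_t/2$ under an $\mathcal{F}_{t-1}$-measurable automorphism of $\D$ which sends $0$ to $a_{t-1,j}$. So for some $\mathcal{F}_{t-1}$-measurable $b\in\D$,
\[\sqrt{1-|a_{t,j}|^2}=\sqrt{1-|a_{t-1,j}|^2}\;\frac{\sqrt3/2}{|1-bw_t/2|}.\]
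The non-constant Taylor coefficients of $(1-x)^{-1/2}$ are at most $1/2$. By Parseval's formula, the mean over $w_t$ of the last fraction is at most $\frac{\sqrt3}2\cdot\frac{13}{12}<\frac{19}{20}$. Hence $\E\sqrt{1-|a_{T,j}|^2}\le(1-\frac1{20n})^T\le\frac1{2n}$, and we conclude with $\sum_kk^{-3/2}<3$.
\end{proof}

The next lemma shows that the problem keeps its form after each step. We regard the $P_j$ and $Z(\zeta)$ as $2N\times2N$ matrices by adding zeros. This defines $L_F$ for a unitary matrix $F$ of size $2N$.

\begin{lemma}\label{lem:flow}
Fix $J$. For $0\le t\le T$ there are $r$-admissible functions $F_{i,t}$ of $w$, of size $2N$, determined by $(j_s,w_s)_{s\le t}$, such that for all $\zeta\in\D^n$,
\begin{equation}\label{eq:flow}
\Lambda(\varphi_t(\zeta))-\Lambda(a_t)=\sum_i\gamma_iL_{F_{i,t}}(\zeta).
\end{equation}
\end{lemma}
\begin{proof}
Take for $F_{i,0}$ a unitary matrix whose upper left block is $U_i$. Suppose that $F=F_{i,t-1}$ is constructed. With $j=j_t$, put
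\[Q:=P_j/2,\qquad S:=(\Id-Q^2)^{1/2},\qquad D:=\Id+(w_t-1)P_j,\qquad K:=FD,\]
and define
\[F_{i,t}:=S^{-1}(K-Q)(\Id-QK)^{-1}S=-Q+SK(\Id-QK)^{-1}S.\]
This function is analytic, because the Neumann series converges uniformly. It is unitary, because
\[(\Id-QK)^*S^{-2}(\Id-QK)-(K-Q)^*S^{-2}(K-Q)=\Id-K^*K=0.\]
A change in one coordinate of $w$ replaces $K$ by a matrix $K'$ with $\operatorname{rank}(K'-K)\le r$. It changes $F_{i,t}$ by $S(\Id-K'Q)^{-1}(K'-K)(\Id-QK)^{-1}S$. So $F_{i,t}$ is $r$-admissible.

Write $Z=Z(\zeta)$. Then $Z(\psi_t(\zeta))=D(\Id+QZ)^{-1}(Z+Q)$, and $S$ commutes with $Z$, so
\[\det\big(\Id-Z(\psi_t(\zeta))F\big)=\frac{\det\big(\Id-QK-Z(K-Q)\big)}{\det(\Id+QZ)}=\frac{\det(\Id-QK)\det(\Id-ZF_{i,t})}{\det(\Id+QZ)}.\]
It follows that
\[L_F(\psi_t(\zeta))-L_F(\psi_t(0))=L_{F_{i,t}}(\zeta)-\Tr(P_j)\log(1+\zeta_j/2),\]
since both sides are holomorphic, vanish at $0$ and have the same exponential. Multiply by $\gamma_i$ and sum over $i$. The last term disappears because $\sum_i\gamma_i=0$, and \eqref{eq:flow} passes from $t-1$ to $t$.
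\end{proof}

\subsection{Conditional variance}

For $j\le n$ and $k\ge1$, define
\[h_t(j,k):=\frac{1}{k2^k}\sum_i\gamma_i\Tr\big((P_jF_{i,t})^k\big),\]
and regard $h_t$ as a vector of $\ell^2$. For fixed $J$ it is an analytic function of $w$, and Corollary~\ref{cor:blocks} gives $[h_t]\le\sum_k2^{-k}\cdot3r^{3/2}=3r^{3/2}$. By Lemma~\ref{lem:var},
\begin{equation}\label{eq:varh}
\Var\big(\|h_t\|^2\mid J\big)\le18r^3\,\E\big[\|h_t\|^2\mid J\big].
\end{equation}

Evaluating \eqref{eq:flow} at time $t-1$ and at the point $\zeta=\psi_t(0)$, we find
\[\xi_t:=Y_t-Y_{t-1}=-\re\sum_{k\ge1}w_t^k\,h_{t-1}(j_t,k).\]
So the $\xi_t$ are martingale differences, both unconditionally and given $J$. Moreover $|\xi_t|\le r$, whence
\begin{equation}\label{eq:fourth}
\sum_t\E\,\xi_t^4\le r^2\,\E Y_T^2\le r^2v.
\end{equation}
As $j_t$ is uniform, the conditional variance is
\[V:=\sum_{t=1}^T\E[\xi_t^2\mid\mathcal{F}_{t-1}]=\frac1{2n}\sum_{t=0}^{T-1}\|h_t\|^2 .\]

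\begin{proposition}\label{prop:V}
We have $\|V-v\|_2^2\le Cr^3v\log(2n)$.
\end{proposition}
\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{eq:varh},
\[\Var(V\mid J)\le\frac{T}{4n^2}\sum_t\Var\big(\|h_t\|^2\mid J\big)\le9r^3\,\frac Tn\,\E[V\mid J].\]
Since $\E V\le v$, this gives $\|V-\E[V\mid J]\|_2^2\le Cr^3v\log(2n)$.

It remains to compare $\E[V\mid J]$ with $v$. Let $V':=\sum_t\E[\xi_t^2\mid\mathcal{F}_{t-1},j_t]$. Then $V'-V$ is a sum of martingale differences whose variances are at most $\E\,\xi_t^4$, so $\|V'-V\|_2^2\le r^2v$ by \eqref{eq:fourth}. As $Y$ is independent of $J$,
\[v-\E[V'\mid J]=\E[Y^2-Y_T^2\mid J]=\E[(Y-Y_T)^2\mid J].\]
This variable lies in $[0,v]$ and has mean at most $r^2$ by Lemma~\ref{lem:rest}, so its second moment is at most $r^2v$. Altogether $\|\E[V\mid J]-v\|_2\le2r\sqrt v$.
\end{proof}

\subsection{Limiting normality}

Let $\eta:=r^3\log(2n)/v$. We may assume $\eta\le1$. Lemma~\ref{lem:HB}, \eqref{eq:fourth} and Proposition~\ref{prop:V} give $\dK(Y_T/\sqrt v)\le C\eta^{1/5}$. By Lemma~\ref{lem:rest} and Chebyshev's inequality,
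\[\mathbb{P}\big(|Y-Y_T|>\eta^{1/3}\sqrt v\big)\le C\eta^{1/3}.\]
Since $\Phi$ is Lipschitz, $\dK(Y/\sqrt v)\le C\eta^{1/5}$. This proves Theorems~\ref{th:general} and \ref{th:1}. \qed

\section{Proof of Theorem 2}\label{sec:4}

Constants may now depend on $\theta$. We drop the index $N$ from $U$, $\alpha$, $\beta$ and $\delta$.

\subsection{A Feller coupling for unitary matrices}

Let $F$ be a contraction of size $m$. Take a row index $x$, a column index $y$, and $z\in\overline\D$ with $zF_{xy}\ne1$. The \textbf{reduction} of $F$ at $(x,y,z)$ is the matrix of size $m-1$ given by
\begin{equation}\label{eq:red}
F'_{ab}:=F_{ab}+\lambda F_{ay}F_{xb}\quad(a\ne x,\ b\ne y),\qquad\lambda:=\frac{z}{1-zF_{xy}} .
\end{equation}
When $x\ne y$, the row $y$ and the column $x$ receive a common new label. The diagonal of $F'$ then consists of the positions $(a,a)$ with $a\notin\{x,y\}$, and the position $(y,x)$.

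For a vector $f$ with $f_y=0$, put $t:=\lambda(Ff)_x$ and $\widehat f:=f+te_y$. A direct computation gives
\begin{equation}\label{eq:extend}
z(F\widehat f)_x=t,\qquad(F\widehat f)_a=(F'f)_a\quad(a\ne x).
\end{equation}
Comparing the norms of $\widehat f$ and $F\widehat f$, we see that $F'$ is a contraction. It is unitary if $F$ is unitary and $|z|=1$.

Now let $\widetilde M$ be a modified Ewens matrix of size $m$, with permutation $\sigma$. Choose $x$ uniformly and independently, and set $y:=\sigma(x)$ and $z:=\widetilde M_{yx}$. Delete the row $y$ and the column $x$ of $\widetilde M$. If $x\ne y$, give the new label to its row $x$ and its column $y$. Call the result $\widetilde M'$. The number of cycles drops by one if $x=y$, and is unchanged otherwise. So $\widetilde M'$ is a modified Ewens matrix independent of $(x,y,z)$, the phase $z$ is uniform and independent of $(x,y)$, and
\begin{equation}\label{eq:law}
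\mathbb{P}\big((x,y)=(a,b)\big)=\frac{1+(\theta-1)\mathbf{1}_{a=b}}{m(m+\theta-1)}.
\end{equation}
Taking the Schur complement of the entry $(y,y)$, we get
\[\det(\Id-\widetilde MF)=(1-zF_{xy})\det(\Id-\widetilde M'F').\]

We iterate from $\widetilde M_N$, and denote by $(x_m,y_m,z_m)$ the triple used at size $m$. Let $\mathcal{G}_m$ be generated by the triples of index larger than $m$. Let $F_m$ and $G_m$ be the successive reductions, at these triples, of
\[F_N:=\e^{-2i\pi\beta}U,\qquad G_N:=\e^{-2i\pi\alpha}U.\]
Write $u_m$ and $u_m'$ for their entries at $(x_m,y_m)$. Almost surely, no $z_mu_m$ or $z_mu_m'$ equals $1$.

If the phases are taken in $\D$, then $\sum_m\log(1-z_mu_m)$ is a holomorphic logarithm of $\det(\Id-\widetilde M_NF_N)$ which vanishes at $0$, and likewise for $G_N$. Passing to radial limits and using \eqref{eq:count},
\[\widetilde X_N-N\delta=\sum_{m=1}^N\xi_m,\qquad\xi_m:=\frac1\pi\im\big(\log(1-z_mu_m)-\log(1-z_mu_m')\big).\]
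We have $|\xi_m|\le1$, and $\xi_m$ has mean zero over $z_m$. Thus $\xi_N,\dots,\xi_1$ are martingale differences.

Let $\mathcal{P}$ denote a pattern of positions, either \emph{full} (all positions) or \emph{diagonal}. By Parseval's formula and \eqref{eq:law},
\begin{equation}\label{eq:V2}
V:=\sum_m\E[\xi_m^2\mid\mathcal{G}_m]=\frac1{2\pi^2}\sum_{k\ge1}\frac{\Sigma_k^{\mathrm{full}}+(\theta-1)\Sigma_k^{\mathrm{diag}}}{k^2},
\end{equation}
where
\[\Sigma_k^{\mathcal{P}}:=\sum_{m=1}^N\frac{1}{m(m+\theta-1)}\sum_{(a,b)\in\mathcal{P}}\big|((F_m)_{ab})^k-((G_m)_{ab})^k\big|^2 .\]

\subsection{Variance}

Fix $k\ge1$ and a pattern $\mathcal{P}$. For two matrices of size $m$, define
\[\tau(F,G):=\sum_{(a,b)\in\mathcal{P}}\big(F_{ab}\overline{G_{ab}}\big)^k,\qquad d(F,G):=m-\tau(F,G).\]
If they are unitary, then $|\tau|\le m$. The next lemma, proved in the Appendix, shows that all these quantities approximately follow the same Riccati equation.

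\begin{lemma}\label{lem:step}
Let $F,G$ be unitary of size $m\ge2$. Reduce both at $(x,y,z)$, where $(x,y)$ has the law \eqref{eq:law} and $z$ is an independent uniform phase. Put $d:=d(F,G)$, $d':=d(F',G')$ and $\varepsilon:=\re d/m\in[0,2]$. Then, with $C=C(k,\theta)$,
\[\Big|\E(d'-d)+\frac{d^2}{m^2}\Big|\le C\frac{\sqrt\varepsilon}m,\qquad\E|d'-d|^2\le C\Big(\varepsilon^2+\frac{\sqrt\varepsilon}m\Big).\]
\end{lemma}

\begin{lemma}\label{lem:riccati}
Let $\tau_m$ be one of the sequences $\tau(F_m,G_m)$, $\tau(F_m,F_m)$, $\tau(G_m,G_m)$. Put $d_m:=m-\tau_m$ and $\kappa:=1+|d_N|$. Then, with $C=C(k,\theta)$,
\[\max_m\|d_m\|_2\le C\kappa,\qquad\Big\|\sum_{m=1}^N\frac{\tau_m}{m^2}-\log\frac N\kappa\Big\|_2\le C.\]
\end{lemma}
\begin{proof}
Since $|1-d_m/m|\le1$, convexity gives $|1-d_m/m^2|\le1$. Lemma~\ref{lem:step}, with $\varepsilon\le|d_m|/m$, then shows that
\[1+\E|d_{m-1}|^2\le(1+Cm^{-3/2})(1+\E|d_m|^2).\]
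The first claim follows.

Let $s_m:=\tau_m/m$. We are going to prove
\begin{equation}\label{eq:small}
\|s_m\|_2\le C\big(m/\kappa+m^{-1/3}\big).
\end{equation}
This is trivial if $\kappa\le16$, so assume $\kappa>16$. Define
\[D_m:=\Big(\frac1{d_N}+\frac1m-\frac1N\Big)^{-1},\qquad g_m:=\min(1,\kappa/m).\]
For $D\ne0$, the condition $|m-D|\le m$ is equivalent to $\re(1/D)\ge1/(2m)$. From $|N-d_N|\le N$ we deduce $|m-D_m|\le m$ and $|D_m|\le|d_N|$. Consequently
\[D_{m-1}-D_m=-\frac{D_mD_{m-1}}{m(m-1)}=-\frac{D_m^2}{m^2}+\mathcal{O}\Big(\frac{g_m}m\Big),\]
and
\[\Big|1-\frac{D_m}m\Big|=|D_m|\,\Big|\frac1{d_N}-\frac1N\Big|\le\frac{2m}{|d_N|}.\]

Let $b_m:=d_m-D_m$. By the first claim, $\|d_m/m\|_2\le Cg_m$. By Lemma~\ref{lem:step}, $\E[b_{m-1}\mid\mathcal{G}_m]$ equals $b_m\big(1-(d_m+D_m)/m^2\big)$, up to an error of norm at most $C\sqrt{g_m}/m$ in $L^2$. The factor multiplying $b_m$ is a convex combination of $1$, $1-d_m/m$ and $1-D_m/m$, so its modulus is at most $1$. Hence
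\[\|b_{m-1}\|_2^2\le\Big(\|b_m\|_2+C\frac{\sqrt{g_m}}m\Big)^2+C\Big(g_m^2+\frac{\sqrt{g_m}}m\Big).\]
As $b_N=0$, induction gives
\[\|b_m\|_2\le C\sum_{l\geq 1}\frac{\sqrt{g_l}}l+C\Big(\sum_{l\geq 1}\Big(g_l^2+\frac{\sqrt{g_l}}l\Big)\Big)^{1/2}\le C\sqrt\kappa .\]
So $\|s_m\|_2\le C(m/\kappa+\sqrt\kappa/m)$. This proves \eqref{eq:small} for $m\ge m_1:=\lfloor\kappa^{3/4}\rfloor$. Note that $m_1\le N$, because $16<\kappa\le2N+1$.

For $2\le m\le m_1$, Lemma~\ref{lem:step} gives
\[\E[s_{m-1}\mid\mathcal{G}_m]=s_m\,\frac{m-2+s_m}{m-1}+\mathcal{O}(m^{-2}),\qquad\Var(s_{m-1}\mid\mathcal{G}_m)=\mathcal{O}(m^{-2}).\]
Thus $\|s_{m-1}\|_2^2\le\|s_m\|_2^2+Cm^{-2}$. For all $m\le m_1$ it follows that $\|s_m\|_2^2\le C\kappa^{-1/2}+C/m\le Cm^{-2/3}$, and \eqref{eq:small} is proved.

Finally, the terms $m\le\kappa$ of $\sum_ms_m/m$ contribute $\mathcal{O}(1)$ in $L^2$, by \eqref{eq:small}. For $m>\kappa$ we have $\|1-s_m\|_2\le C\kappa/m$. These terms contribute $\log(N/\kappa)+\mathcal{O}(1)$, even if there are none, since $\kappa\le3N$.
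\end{proof}

\begin{proposition}\label{prop:V2}
The number $v_N$ has order $\log(N\delta)$, and $V/v_N\to1$ in $L^2$.
\end{proposition}
\begin{proof}
Denote by $\ell_0,\ell_1,\ell_2$ the three logarithms in the definition of $v_N$, so that
\[v_N=\frac{\ell_0-\ell_1}{\pi^2}+\frac{\ell_1-\ell_2}6+\frac{\theta\,\ell_2}6 .\]
For large $N$ we have $\ell_1\le\ell_0+\log2$. Since $\Delta_N\le\sum_a(1-|U_{aa}|^4)\le2\Delta_N'$, we also have $0\le\ell_2\le\ell_1+\log2$. So $v_N$ has order $\ell_0$.

Fix $k$ and $\mathcal{P}$, and let $\Delta:=N-\sum_{(a,b)\in\mathcal{P}}|U_{ab}|^{2k}$. Then
\[d(F_N,F_N)=d(G_N,G_N)=\Delta,\qquad d(F_N,G_N)=N-\e^{-2i\pi k\delta}(N-\Delta).\]
Once $k\delta\le1/2$, the modulus of the last number is comparable to $\Delta+N\delta$, with constants depending on $k$. Replacing $m(m+\theta-1)$ by $m^2$ changes $\Sigma_k^{\mathcal{P}}$ by $\mathcal{O}(1)$. We expand the square and apply Lemma~\ref{lem:riccati} three times. This gives, in $L^2$,
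\[\Sigma_k^{\mathcal{P}}=2\log\Big(1+\frac{N\delta}{1+\Delta}\Big)+\mathcal{O}_k(1).\]
For the full pattern, $\Delta=0$ if $k=1$, and $\Delta_N\le\Delta\le(k-1)\Delta_N$ if $k\ge2$. For the diagonal pattern, $\Delta_N'\le\Delta\le k\Delta_N'$. As $\sum_kk^{-2}=\pi^2/6$, the terms $k\le k_0$ of \eqref{eq:V2} add up to
\[v_N+\mathcal{O}(\ell_0/k_0)+\mathcal{O}_{k_0}(1).\]

We now bound the remaining terms. For $u,u'\in\overline\D$ and $k\ge2$, we have $|u^k-u'^k|\le\max(|u|,|u'|)\min(2,k|u-u'|)$. Therefore
\[\sum_{k>k_0}\frac{|u^k-u'^k|^2}{k^2}\le C\big(|u|^2+|u'|^2\big)\min\Big(\frac1{k_0},|u-u'|\Big).\]
Summed over the entries of $F_m$ and $G_m$, this is at most $C\min(m/k_0,\sqrt m\,\|F_m-G_m\|_\HS)$. For $k=1$ and the full pattern, $\|F_m-G_m\|_\HS^2=2\re d(F_m,G_m)$, whose mean is at most $CN\delta$ by Lemma~\ref{lem:riccati}. So the terms $k>k_0$ of \eqref{eq:V2} have total norm in $L^2$ at most
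\[C\sum_{m\ge1}\frac1m\min\Big(\frac1{k_0},\sqrt{\frac{N\delta}m}\Big)\le C\Big(1+\frac{\ell_0}{k_0}\Big),\]
where $C$ does not depend on $k_0$. Let $N\to\infty$, then $k_0\to\infty$.
\end{proof}

\subsection{Limiting normality}

First, $\Var(\widetilde X_N)=\E V\sim v_N$. Let $V':=\sum_m\E[\xi_m^2\mid\mathcal{G}_m,x_m,y_m]$. As in the proof of Proposition~\ref{prop:V},
\[\|V'-V\|_2^2\le\sum_m\E\,\xi_m^4\le\E V,\]
so $V'/v_N\to1$ in $L^2$.

Let $J$ be the sequence of all the pairs $(x_m,y_m)$. It determines $\sigma_N$ and is independent of the phases. So $\widetilde X_N$ has the same law given $J$ as given $\sigma_N$. Given $J$, the $\xi_m$ are still martingale differences, and their conditional variance is $V'$. Hence $\Var(\widetilde X_N\mid\sigma_N)/v_N=\E[V'\mid J]/v_N\to1$ in $L^2$.

Apply Lemma~\ref{lem:HB} given $J$. By Jensen's inequality, the mean of the conditional distance $\dK$ is at most
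\[Cv_N^{-2/5}\big(\E V+\|V'-v_N\|_2^2\big)^{1/5}\underset{N\to\infty}{\longrightarrow}0 .\]
This proves the second item of Theorem~\ref{th:2}. The convergence in the first item follows by averaging. \qed

\section{Applications}\label{sec:5}

\subsection{Other statistics}

\begin{corollary}
Consider $Z(z)U$ along any sequence of unitary matrices, with $N\to\infty$ and $r$ bounded.
\begin{enumerate}
\item Let $f_N$ be real functions on $\T$ with uniformly bounded total variation, and let $S_N:=\Tr f_N(Z(z)U)$. If $\Var(S_N)/\log N\to\infty$, then $S_N$, once centred and normalized, converges in distribution to $\mathcal{N}(0,1)$.
\item Take a fixed number of arcs, which may depend on $N$, and numbers $b_N$ with $b_N/\log N\to\infty$. If the covariance matrix of the counts divided by $b_N$ tends to $\Sigma$, then the vector of centred counts divided by $\sqrt{b_N}$ converges in distribution to $\mathcal{N}(0,\Sigma)$.
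\item If $\|L_U(z)\|_2^2/\log N\to\infty$, then $L_U(z)/\|L_U(z)\|_2$ converges in distribution to a standard complex Gaussian variable.
\end{enumerate}
\end{corollary}
\begin{proof}
By \eqref{eq:count}, the centred statistic of a step function has the form required in Theorem~\ref{th:general}, with $\Gamma$ at most the total variation. A function of bounded variation is a uniform limit of step functions with no larger variation, so the bound extends to it. This gives the first item. The other two follow from Theorem~\ref{th:general} and the Cram\'er--Wold device. For the third, note that $\Var(\re(\gamma L_U(z)))=|\gamma|^2\|L_U(z)\|_2^2/2$.
\end{proof}

\subsection{Network models}

The hypothesis on the variance can often be checked from short cycles. Take $r=1$. By \eqref{eq:count}, with the coefficients $c_\nu$ of $L_U$ and $|\nu|:=\sum_j\nu_j$,
\[\Var(X^I)=\frac2{\pi^2}\sum_\nu|c_\nu|^2\sin^2(\pi|\nu|\delta).\]
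Draw an arrow from $a$ to $b$ when $U_{ba}\ne0$. Let $k$ be the length of the shortest directed cycles. Such a cycle has no chord, so it is the only cycle through its set of vertices. The corresponding coefficient $c_\nu$ is minus the product of the entries along it. Hence
\[\Var(X^I)\ge\frac2{\pi^2}\sin^2(\pi k\delta)\sum_{\text{cycles of length }k}\ \prod_{a\to b}|U_{ba}|^2 .\]

Suppose that $k$ is bounded and that the sum has order $N$. This is the case for the Chalker--Coddington model on a large torus, for every value of its parameter, thanks to the plaquettes. By Theorem~\ref{th:1}, the count is then asymptotically Gaussian for all arcs with $\delta\to0$ and $N\delta^2/\log N\to\infty$.

\subsection{The Anderson model with Cauchy potential}

\begin{corollary}
Let $H_0$ be any Hermitian matrix of size $N$. Let $\Omega$ be diagonal with i.i.d.\ standard Cauchy entries, and let $\gamma>0$. Let $X$ be the number of eigenvalues of $H_0+\gamma\Omega$ in an interval $(E_1,E_2]$ with $E_1<E_2$. Then, with an absolute constant $C$,
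\[\dK\left(\frac{X-\E X}{\sqrt{\Var(X)}}\right)\le C\left(\frac{\log(2N)}{\Var(X)}\right)^{1/5}.\]
In particular, let $H_0$ be the adjacency matrix of a cube of $\mathbb{Z}^d$ with $N$ sites, where $d\ge1$ and $\gamma>0$ are fixed. For all but finitely many $E$, the count is asymptotically Gaussian whenever $E_1,E_2\to E$ and $N(E_2-E_1)^2/\log N\to\infty$.
\end{corollary}
\begin{proof}
We can write $\Omega=i(\Id+Z)(\Id-Z)^{-1}$, with $Z=Z(z)$ and $r=1$. Let $A:=(H_0-E)/\gamma$ and $U_E:=(A-i)(A+i)^{-1}$. Then
\[(\Id-Z)(A+\Omega)=(\Id-ZU_E)(A+i).\]
If $z$ is replaced by a point of $\D^N$, the spectrum of $A+\Omega$ lies in the upper half-plane, and
\[\Tr\log(A+\Omega)=\Tr\log(A+i)+L_{U_E}-L_{\Id}.\]
In the radial limit, the imaginary part of the left-hand side is almost surely $\pi$ times the number of eigenvalues of $H_0+\gamma\Omega$ below $E$. Thus
\[X-\E X=\frac1\pi\im\big(L_{U_{E_2}}(z)-L_{U_{E_1}}(z)\big),\]
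and Theorem~\ref{th:general} applies.

Let $g_N(E):=N^{-1}\Tr(H_0-E+i\gamma)^{-1}$, so that $\Tr U_E=N(1-2i\gamma g_N(E))$. Keeping only the terms of degree one in $z$,
\[\Var(X)\ge\frac1{2\pi^2}\sum_j\big|(U_{E_2}-U_{E_1})_{jj}\big|^2\ge\frac{2\gamma^2}{\pi^2}N\,|g_N(E_2)-g_N(E_1)|^2 .\]
For cubes, the spectral distribution of $H_0$ converges to a compactly supported measure. So $g_N$ converges to a holomorphic function $g$, locally uniformly on the strip $|\im E|<\gamma$. As $E^2g'(E)\to1$ at infinity, $g'$ has finitely many real zeros. At any other energy, $\Var(X)\ge cN(E_2-E_1)^2$ for some $c>0$ and all large $N$.
\end{proof}

\section*{Appendix}

We prove Lemma~\ref{lem:step}. Constants depend on $k$ and $\theta$ only, and $\E_z$ is the mean over $z$ at fixed $(x,y)$. Set
\[q_{ab}:=\big(F_{ab}\overline{G_{ab}}\big)^k,\qquad p_{ab}:=\tfrac12\big(|F_{ab}|^2+|G_{ab}|^2\big).\]
The matrix $(p_{ab})$ is doubly stochastic, and $|q_{ab}|\le p_{ab}^k$. Let $A_x$ and $B_y$ be the sums of the $q_{ab}$ over the positions of $\mathcal{P}$ in the row $x$ and in the column $y$. Put $\varepsilon_x:=1-\re A_x$ and $\varepsilon_y':=1-\re B_y$. Both families have average $\varepsilon$, and
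\[|1-A_x|^2\le2\varepsilon_x,\qquad|1-B_y|^2\le2\varepsilon_y'.\]
Write $u:=F_{xy}$ and $u':=G_{xy}$, and let $\lambda,\lambda'$ be the corresponding numbers in \eqref{eq:red}. Let $K_{ab}:=\lambda F_{ay}F_{xb}$ and $K'_{ab}:=\lambda'G_{ay}G_{xb}$, for $a\ne x$ and $b\ne y$. Finally, define
\[\varrho:=d'-d+(1-A_x)(1-B_y).\]

Call the pair $(x,y)$ \emph{regular} if $x\ne y$ and $p_{xy}\le1/8$. Then $|u|,|u'|\le1/2$. We will establish two estimates.
\begin{enumerate}
\item[(a)] For every pair, $|d'-d|\le C$ and $\E_z|d'-d|\le C(\varepsilon_x+\varepsilon_y')^{1/2}$.
\item[(b)] There are numbers $Q_{xy}\ge0$, whose sum over the regular pairs is at most $Cm\sqrt\varepsilon$, such that for every regular pair
\[|\E_z\varrho|\le CQ_{xy},\qquad\E_z|\varrho|^2\le C(Q_{xy}+\varepsilon_x\varepsilon_y').\]
\end{enumerate}
They imply the lemma. Indeed, each pair has probability at most $C/m^2$, and each row or column contains at most $8$ irregular pairs. So $|\E\varrho|\le C\sqrt\varepsilon/m$ and $\E|\varrho|^2\le C(\varepsilon^2+\sqrt\varepsilon/m)$. Moreover, by \eqref{eq:law} and $|d/m|^2\le2\varepsilon$,
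\[\E\big((1-A_x)(1-B_y)\big)=\frac{d^2}{m^2}+\mathcal{O}\Big(\frac\varepsilon m\Big),\qquad\E\big|(1-A_x)(1-B_y)\big|^2\le C\varepsilon^2 .\]

\paragraph{A Lipschitz bound.}
On matrices of operator norm at most $2$, the function $\tau$ is Lipschitz for the trace norm $\|\cdot\|_{\mathrm{tr}}$, uniformly in the size. This is clear for the diagonal pattern, and for the full pattern with $k=1$. In the remaining case, changing one argument by a matrix $W$ changes $\tau$ by at most $C\sum_{a,b}\omega_{ab}|W_{ab}|$, where $\omega_{ab}$ is the sum of the squared moduli of the three entries involved. The matrix $(\omega_{ab})$ has bounded row and column sums, hence bounded operator norm. Writing the singular value decomposition of $W$, we bound the sum by $C\|W\|_{\mathrm{tr}}$.

Now
\[\|K\|_{\mathrm{tr}}=\frac{1-|u|^2}{|1-zu|}\le2,\qquad\E_z\|K\|_{\mathrm{tr}}^2=1-|u|^2,\]
and likewise for $K'$. Deleting the row $x$ and the column $y$ changes $\tau$ by at most $3$. This proves the first part of (a).

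\paragraph{Full pattern with $k=1$.}
Let $W:=\Id-G^*F$. Then $d=\Tr W$, $W_{yy}=1-B_y$, $\|We_y\|^2=\|W^*e_y\|^2=2\varepsilon_y'$ and $\|W\|_\HS^2=2m\varepsilon$. Let $b\ne y$, and apply \eqref{eq:extend} with $f=e_b$ to both matrices. As $|z|=1$, we get
\[1-\langle F'e_b,G'e_b\rangle=\big\langle W(e_b+\lambda F_{xb}e_y),\,e_b+\lambda'G_{xb}e_y\big\rangle .\]
Summing over $b$,
\[d'-d=-W_{yy}+\lambda S_1+\overline{\lambda'}S_2+\lambda\overline{\lambda'}\,(A_x-u\overline{u'})\,W_{yy},\]
where
\[S_1:=\sum_{b\ne y}F_{xb}W_{by}=(FW)_{xy}-uW_{yy},\qquad S_2:=\sum_{b\ne y}W_{yb}\overline{G_{xb}}=(WG^*)_{yx}-\overline{u'}W_{yy}.\]
The vectors $(\lambda F_{xb})_{b\ne y}$ and $(\lambda'G_{xb})_{b\ne y}$ have mean square norm at most $1$. So (a) follows from the Cauchy--Schwarz inequality.

For a regular pair, $\lambda$ and $\lambda'$ are bounded and centred, $\lambda\overline{\lambda'}=1+\mathcal{O}(\sqrt{p_{xy}})$, and $\E_z(\lambda\overline{\lambda'})=1+\mathcal{O}(p_{xy})$. Hence (b) holds with
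\[Q_{xy}:=p_{xy}|W_{yy}|+|(FW)_{xy}|^2+|(WG^*)_{yx}|^2 .\]

\paragraph{The other cases: proof of (a).}
For the full pattern with $k\ge2$, let $b_0$ maximize $p_{xb}$ and let $a_0$ maximize $p_{ay}$. For the diagonal pattern, let $b_0:=x$ and $a_0:=y$. In both cases
\begin{equation}\label{eq:peak}
1-p_{xb_0}\le\varepsilon_x,\qquad1-p_{a_0y}\le\varepsilon_y'.
\end{equation}
We may assume that $\eta:=\varepsilon_x+\varepsilon_y'\le1/100$. By \eqref{eq:peak}, each row or column through $(x,b_0)$ or $(a_0,y)$ has $p$-mass at most $\eta$ outside this position. So $A_x$, $B_y$, $q_{xb_0}$ and $q_{a_0y}$ all equal $1+\mathcal{O}(\sqrt\eta)$. Also $b_0=y$ if and only if $a_0=x$.

If $b_0=y$, deleting the row $x$ and the column $y$ lowers $\tau$ by $1+\mathcal{O}(\sqrt\eta)$. The matrices $K$ and $K'$ have mean trace norm $\mathcal{O}(\sqrt\eta)$, so (a) follows from the Lipschitz bound.

If $b_0\ne y$, the deletion lowers $\tau$ by $2+\mathcal{O}(\sqrt\eta)$. Up to $\mathcal{O}(\sqrt\eta)$ in trace norm, $K$ and $K'$ consist of the single entries $zF_{a_0y}F_{xb_0}$ and $zG_{a_0y}G_{xb_0}$ at the position $(a_0,b_0)$. This position belongs to the new pattern, and $p_{a_0b_0}\le\eta$. So adding $K$ and $K'$ raises $\tau$ by $q_{a_0y}q_{xb_0}+\mathcal{O}(\sqrt\eta)=1+\mathcal{O}(\sqrt\eta)$. This gives (a).

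\paragraph{The other cases: proof of (b).}
Let the pair be regular, and put $f_a:=\sqrt{p_{ay}}$ and $g_b:=\sqrt{p_{xb}}$. Then $|K_{ab}|,|K'_{ab}|\le4f_ag_b$. By the binomial formula, the reduced matrices satisfy
\[q'_{ab}=q_{ab}+(\lambda\overline{\lambda'})^kq_{ay}q_{xb}+R_{ab},\]
where $R_{ab}$ is a linear combination of the terms $F_{ab}^{k-i}K_{ab}^i\,\overline{G_{ab}^{k-l}(K'_{ab})^l}$ with $(i,l)\ne(0,0),(k,k)$. The factor $(\lambda\overline{\lambda'})^k$ equals $1+\mathcal{O}(\sqrt{p_{xy}})$, and its mean is $1+\mathcal{O}(p_{xy})$.

A term of $R_{ab}$ with $i=0$ or $l=0$ is centred. A term with $i,l\ge1$ and $i+l\le2k-2$ is $\mathcal{O}(p_{ab}f_a^2g_b^2)$. If $i,l\ge1$ and $i+l=2k-1$, then $i\ne l$, so $\E_z(\lambda^i\overline{\lambda'}{}^{\,l})=\mathcal{O}(\sqrt{p_{xy}})$. Therefore
\begin{equation}\label{eq:meanR}
|\E_zR_{ab}|\le C(p_{ab}+p_{xy})f_a^2g_b^2 .
\end{equation}

For the full pattern with $k\ge2$, let all sums run over $a\ne x$ and $b\ne y$. We have
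\[\tau(F',G')=\tau(F,G)-A_x-B_y+q_{xy}+(\lambda\overline{\lambda'})^k(A_x-q_{xy})(B_y-q_{xy})+\sum R_{ab}.\]
Set $Q_{xy}:=p_{xy}+\sum p_{ab}f_a^2g_b^2$. The bound on $\E_z\varrho$ follows from \eqref{eq:meanR}. Since $2k\ge4$, we also have
\[|R_{ab}|\le C\big(\sqrt{p_{ab}}\,f_a^2g_b^2+p_{ab}f_ag_b\big).\]
By the Cauchy--Schwarz inequality, $\sum\sqrt{p_{ab}}f_a^2g_b^2\le\sqrt{Q_{xy}}$. The same bound holds for the part of $\sum p_{ab}f_ag_b$ where $a=a_0$, and for the part where $b=b_0$. The rest of this sum is at most $(\varepsilon_x\varepsilon_y')^{1/2}$, by \eqref{eq:peak} and because $(p_{ab})$ is a contraction. So $|\varrho|^2\le C(Q_{xy}+\varepsilon_x\varepsilon_y')$. Finally, the sum of $Q_{xy}$ over the regular pairs is at most
\[3\sum_{1\le a,b\le m}p_{ab}(1-p_{ab})\le3\re d=3m\varepsilon .\]

For the diagonal pattern, let all sums run over $a\notin\{x,y\}$. We have
\[\tau(F',G')=\tau(F,G)-A_x-B_y+\sum(q'_{aa}-q_{aa})+q_{yx}+(\lambda\overline{\lambda'})^kA_xB_y+R_{yx}.\]
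Set $Q_{xy}:=p_{xy}+p_{yx}+\sum f_a^2g_a^2$. Again \eqref{eq:meanR} gives the bound on $\E_z\varrho$. Moreover $|R_{yx}|\le C\sqrt{p_{yx}}$, and by \eqref{eq:peak},
\[\sum|q'_{aa}-q_{aa}|\le C\sum f_ag_a\le C(\varepsilon_x\varepsilon_y')^{1/2}.\]
So $|\varrho|^2\le C(Q_{xy}+\varepsilon_x\varepsilon_y')$. The sum of $Q_{xy}$ over $x\ne y$ is at most $3\sum_{a=1}^m(1-p_{aa})\le3m\varepsilon$. As $\varepsilon\le2$, this completes the proof of (b). \qed

\end{document}
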